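\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}
\newtheorem*{thmcoh}{Higher Coherence Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\lk}{lk}

\title{Higher coherence of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
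We study the finiteness properties of arbitrary subgroups of an Artin group satisfying the $K(\pi,1)$ conjecture. From the links in its nerve we compute an integer $\ell$ such that every subgroup, and every module, of type $\FP_\ell$ is of type $\FP_\infty$. When the nerve is Cohen--Macaulay this threshold is optimal, as shown by the kernel of a character of a finite index subgroup. For general nerves the threshold can be smaller, and its homotopical version cannot be computed: no algorithm decides whether all finitely presented subgroups of a right-angled Artin group are of type $\F_\infty$.
\end{abstract}

\maketitle

\section*{Introduction}

A recurring question about Artin groups is how much of the homology of their subgroups can be read from the defining graph. Much is known for \emph{Artin kernels}, the kernels of characters onto $\bz$. In the right-angled case, Papadima and Suciu~\cite{PS} determine when their homology is finite dimensional, and Artal Bartolo, Cogolludo-Agust\'in, L\'opez de Medrano and Matei~\cite{ACLM} study its module structure through filtrations of the flag complex. Here we consider the finiteness question for all subgroups, and for arbitrary labels.

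Let $\Gamma$ be a finite simplicial graph on a set $V$, with a label $m_{vw}\geq2$ on each edge. Its Artin group is
\[
G_\Gamma:=\langle v\in V\mid \underbrace{vwv\cdots}_{m_{vw}}=\underbrace{wvw\cdots}_{m_{vw}}\ \text{ for each edge }\{v,w\}\rangle .
\]
Adding the relations $v^2=1$ gives the Coxeter group $W_\Gamma$. The \emph{nerve} $\cF$ is the simplicial complex of the subsets $\sigma\subset V$, the empty one included, that generate a finite subgroup $W_\sigma\subset W_\Gamma$. When all labels are $2$, the group is \emph{right-angled} and $\cF$ is the flag complex of $\Gamma$. Throughout, $\KK$ is a field or $\bz$. The model for our results is the following theorem.

\begin{thm0}[\cite{BB}]\label{thm:bb}
Let $G_\Gamma\neq 1$ be right-angled, and let $B_\Gamma$ be the kernel of the character that sends every generator to $1$. Then $B_\Gamma$ is of type $\FP_n(\KK)$ if and only if $\cF$ is $(n-1)$-acyclic over $\KK$. It is of type $\F_n$ if and only if $\cF$ is $(n-1)$-connected.
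\end{thm0}

A group is \emph{$(n,\infty)$-coherent} if all its subgroups of type $\F_n$ are of type $\F_\infty$. We call it \emph{$(n,\infty)$-coherent over $\KK$} if all its subgroups of type $\FP_n(\KK)$ are of type $\FP_\infty(\KK)$. The latter is automatic when $n$ is at least the cohomological dimension, and the problem is to decide what happens for smaller $n$.

Artin groups that are coherent in the classical sense were classified by Droms~\cite{Dr} in the right-angled case, and by Gordon~\cite{Go} and Wise~\cite{Wi} in general. Higher coherence was studied by Kochloukova and Vidussi~\cite{KV}. There are structure theorems for subgroups of type $\FP_n$ in a product of $n$ free groups~\cite{BHMS}, or of $n$ two-dimensional coherent right-angled Artin groups~\cite{CL}. The closest work to ours is by Li and S\'anchez Salda\~na~\cite{LS}. They prove $(n,\infty)$-coherence for certain right-angled Artin groups using splittings over virtually polycyclic subgroups, and they leave open the characterization of this property among right-angled Artin groups.

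For $\sigma\in\cF$, let $c(\sigma)$ be the number of irreducible factors of $W_\sigma$ and put $e(\sigma):=|\sigma|-c(\sigma)$. Since Coxeter diagrams of finite groups are forests, $e(\sigma)$ counts the edges in $\sigma$ with label at least $3$. We define
\begin{equation}\label{eq:ell}
\ell_\KK(\Gamma):=\max\{\,i+e(\sigma)\mid \sigma\in\cF,\ \tilde H^{i-1}(\lk\sigma;\KK)\neq0\,\}.
\end{equation}
Here $\lk\emptyset=\cF$, and the link of a maximal simplex has $\tilde H^{-1}=\KK$. For a right-angled group and a field $\KK$, this integer is known as the Leray number of $\cF$. It can be arbitrarily smaller than the cohomological dimension. Writing $d=\dim\cF+1$, the nerve is \emph{Cohen--Macaulay over $\KK$} if $\tilde H_{i-1}(\lk\sigma;\KK)=0$ for all $\sigma\in\cF$ and all $i\neq d-|\sigma|$.

\begin{thmcoh}
Let $G_\Gamma$ be an Artin group satisfying the $K(\pi,1)$ conjecture, and let $\ell=\ell_\KK(\Gamma)$.
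\begin{enumerate}[label=\rm(\arabic*)]
\item Every $\KK G_\Gamma$-module of type $\FP_\ell$ is of type $\FP_\infty$. In particular, every subgroup of type $\FP_\ell(\KK)$ is of type $\FP_\infty(\KK)$.
\item If $\KK$ is a field and $\ell\geq1$, the module $(\KK G_\Gamma)^{\NN}$ has flat dimension exactly $\ell-1$.
\item If $\cF$ is Cohen--Macaulay over $\KK$, then $G_\Gamma$ is $(n,\infty)$-coherent over $\KK$ if and only if $n\geq\ell$.
\end{enumerate}
\end{thmcoh}

The $K(\pi,1)$ conjecture holds for Artin groups of spherical type~\cite{De}, of affine type~\cite{PaS}, of dimension two, and of FC type~\cite{CD}; the last class contains the right-angled groups. A proof for all Artin groups has been announced in~\cite{OAI}.

The Cohen--Macaulay hypothesis in (3) cannot be dropped, as Theorem~\ref{thm:manifold} shows for triangulated manifolds. For the problem left open in~\cite{LS}, Corollary~\ref{cor:cm} gives the answer when $\cF$ is homotopy Cohen--Macaulay. For arbitrary graphs there is no effective answer, in contrast with Droms' criterion in degree one.

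\begin{thm0}\label{thm:undecidable}
No algorithm decides, given a finite graph $\Gamma$, whether the right-angled Artin group $G_\Gamma$ is $(2,\infty)$-coherent. This remains true if $\cF$ is required to have dimension two.
\end{thm0}

Our strategy is to encode the finiteness properties of a module in the homology of a second module, which is acyclic in positive degrees over all free abelian subgroups of finite rank. This adapts the way \AA berg~\cite{Ab} uses Noetherian subrings to prove coherence of amalgams; see also~\cite{JL,FLS} for homological approaches to coherence. The homology is then computed one link at a time, in the spirit of Bestvina~\cite{Be} and of Davis and Leary~\cite{DL}. For the converse we construct a character of a finite index subgroup that vanishes on a prescribed abelian subgroup and is otherwise generic.

Section~\ref{sec:settings} collects the topological tools, and Section~\ref{sec:defect} introduces the auxiliary module. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} and combined in Section~\ref{sec:main}. Section~\ref{sec:raag} treats right-angled groups and proves Theorem~\ref{thm:undecidable}. Examples are given in Section~\ref{sec:examples}.

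\section{Settings}\label{sec:settings}
\numberwithin{equation}{section}

\subsection{The Salvetti complex}\label{sec:salvetti}

See~\cite{Pa} for the following facts. The group $G_\Gamma$ is the fundamental group of a finite $CW$-complex $X$ with one $|\sigma|$-cell for each $\sigma\in\cF$. The $K(\pi,1)$ conjecture states that $X$ is aspherical, and \emph{we assume this from now on}. The cells indexed by the subsets of $\sigma$ form a subcomplex $X_\sigma$. Its fundamental group is the Artin group $G_\sigma$, which embeds in $G_\Gamma$, and $X_\sigma$ is aspherical~\cite{De}.

Let $T_\sigma$ be the set of reflections of $W_\sigma$ and let $P_\sigma:=\ker(G_\sigma\to W_\sigma)$. The complement $\cM_\sigma\subset\CC^{|\sigma|}$ of the complexified reflection arrangement is a $K(P_\sigma,1)$. If $v\in\sigma$ and $g\in G_\sigma$ has image $w\in W_\sigma$, then $gv^2g^{-1}$ is a meridian of the hyperplane of $wvw^{-1}$.

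Choose one root $\alpha_i$ in each irreducible factor, and regard it as a linear form. Let $\overline\cM_\sigma$ be the slice of $\cM_\sigma$ on which all the $\alpha_i$ equal $1$. Rescaling each factor gives
\begin{equation}\label{eq:decone}
\cM_\sigma\cong(\CC^*)^{c(\sigma)}\times\overline\cM_\sigma,\qquad
P_\sigma=Z_\sigma\times\overline P_\sigma,\qquad Z_\sigma\cong\bz^{c(\sigma)}.
\end{equation}
The $i$-th generator of $Z_\sigma$ is homologous to the sum of the meridians of the $i$-th factor. The aspherical space $\overline\cM_\sigma$ is the complexified complement of an affine arrangement in $\RR^{e(\sigma)}$, so it has the homotopy type of a complex of dimension at most $e(\sigma)$~\cite{Sa}.

This affine arrangement has a bounded chamber. Indeed, for an irreducible finite reflection group, two non-zero vectors in the same closed chamber have positive inner product. Hence a closed chamber containing $\alpha_i$ meets $\{\alpha_i=1\}$ in a compact set, and we take the product over $i$.

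\subsection{A filtration}

Let $Y$ be a $CW$-complex with a local system $U$. Suppose given subcomplexes $Y_p$, indexed by a finite poset $\cP$, such that $Y_p\subset Y_{p'}$ for $p\leq p'$. Suppose also that for each cell there is a least $p$ with the cell contained in $Y_p$. The subcomplexes $X_\sigma\subset X$ are an example.

For an upward closed subset $\cP'\subset\cP$, let $E(\cP')$ be the total complex of
\[
\bigoplus_{p_0<\dots<p_m\text{ in }\cP'}C_*(Y_{p_0};U),
\]
where the second differential is the alternating sum of the omissions of the $p_i$. We identify posets with their order complexes and put
\[
E_p:=C_*(Y_p;U)\otimes\tilde C_{*-1}(\cP_{>p}).
\]

\begin{lem}\label{lem:filtration}
The following statements hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item $H_*(E(\cP))\cong H_*(Y;U)$.
\item If $\cP''\subset\cP'$ are upward closed, then $E(\cP')/E(\cP'')$ has a filtration whose quotients are the complexes $E_p$ for $p\in\cP'\setminus\cP''$.
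\item There is a spectral sequence $\tilde H_{i-1}(\cP_{>p};H_j(Y_p;U))\Rightarrow H_{i+j}(E_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The contribution of one cell to $E(\cP)$ is the chain complex, with constant coefficients, of the poset of those $p$ for which $Y_p$ contains the cell. This poset has a least element, so it is contractible. Hence the augmentation $E(\cP)\to C_*(Y;U)$ is a quasi-isomorphism.

If $p$ is minimal in $\cP'$, then $E(\cP')/E(\cP'\setminus\{p\})$ is spanned by the chains starting at $p$, and is isomorphic to $E_p$. Removing elements one at a time gives (2). Part (3) is a spectral sequence of the double complex $E_p$.
\end{proof}

\subsection{Affine arrangements}

The next lemma is a version of a vanishing theorem of Kohno and Pajitnov for Novikov homology~\cite{KP}. For real arrangements it has a short proof.

\begin{lem}\label{lem:arrangement}
Let $\cM$ be the complexified complement of a finite affine arrangement in $\RR^e$ with $\beta>0$ bounded chambers. Let $\chi:\pi_1(\cM)\to\bz$ be positive on all meridians. Let $U$ be a module on which $g-1$ acts bijectively whenever $\chi(g)\neq0$. Then $H_j(\cM;U)=0$ for $j\neq e$, and $H_e(\cM;U)\cong U^\beta$.
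\end{lem}

\begin{proof}
By~\cite{Sa}, $\cM$ is homotopy equivalent to a complex $Y$ with one cell $(p,C)$ for each face $p$ of the arrangement and each chamber $C$ with $p\subset\overline C$. Order the faces by $p'\leq p$ if $p\subset\overline{p'}$. The cells $(p',C)$ with $p'\leq p$ form a subcomplex $Y_p$, which is the corresponding model for the hyperplanes containing $p$. Thus Lemma~\ref{lem:filtration} applies.

If $p$ is not a chamber, these hyperplanes form a non-empty central arrangement. Then $Y_p$ has, up to homotopy, a circle factor on which $\chi$ is positive. So $H_*(Y_p;U)=0$ and $E_p$ is acyclic.

If $p$ is a chamber, then $Y_p$ is a point. The poset $\cP_{>p}$ triangulates the intersection of the normal fan of $\overline p$ with the unit sphere. For bounded $p$ this intersection is $\mathbb S^{e-1}$. For unbounded $p$ it is a ball, since $\beta>0$ implies that no chamber contains a line. So each bounded chamber contributes one copy of $U$ in degree $e$, and nothing else contributes.
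\end{proof}

\section{The defect module}\label{sec:defect}

We start with a known fact about direct products~\cite{Ch,Gd}.

\begin{lem}\label{lem:noetherian}
Let $R$ be a commutative Noetherian ring, $F$ a free $R$-module and $I$ a set. Then $F^I$ is flat, and $F^I\otimes_RM\to(F\otimes_RM)^I$ is injective for every $R$-module $M$.
\end{lem}

\begin{proof}
If $M$ is finitely generated, then it is finitely presented and the map is bijective. The functor $M\mapsto(F\otimes_RM)^I$ is exact. Both claims follow by passing to direct limits over finitely generated submodules.
\end{proof}

Let $G$ be a group with a finite classifying space and let $M$ be a left $\KK G$-module. For a set $I$, write $\Pi:=(\KK G)^I$.

\begin{dfn}
The \emph{defect module} $U=U_I(M)$ is defined by the exact sequence
\[
0\longrightarrow\Pi\otimes_\KK M\longrightarrow(\KK G\otimes_\KK M)^I\longrightarrow U\longrightarrow0,
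\]
where $G$ acts diagonally on tensor products. The first map is injective by Lemma~\ref{lem:noetherian} for $R=\KK$.
\end{dfn}

Let $B\subset G$ be a subgroup with a finite classifying space, so that $H_*(B;-)$ commutes with direct products. We turn left modules into right modules by inversion. If $N$ is a $\KK B$-module that is flat over $\KK$, then $H_j(B;N\otimes_\KK M)=\tor_j^{\KK B}(N,M)$. Hence the middle term above has no $B$-homology in positive degrees. We obtain an exact sequence
\begin{equation}\label{eq:low}
0\to H_1(B;U)\to\Pi\otimes_{\KK B}M\to(\KK G\otimes_{\KK B}M)^I\to H_0(B;U)\to0
\end{equation}
and isomorphisms
\begin{equation}\label{eq:high}
H_{j+1}(B;U)\cong\tor_j^{\KK B}(\Pi,M),\qquad j\geq1.
\end{equation}

\begin{prop}\label{prop:defect}
The defect modules have the following properties.
\begin{enumerate}[label=\rm(U\arabic*)]
\item\label{U1} $M$ is of type $\FP_n$ if and only if $H_j(G;U_I(M))=0$ for all $j\leq n$ and all $I$.
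\item\label{U2} If $B$ is free abelian of finite rank, then $H_j(B;U)=0$ for $j>0$.
\item\label{U3} If $g\in G$ has infinite order and $M$ is finitely generated over $\KK[g^{\pm1}]$, then $g-1$ acts bijectively on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the Bieri--Eckmann criterion~\cite[Theorem~1.3]{Bi}. The module $M$ is finitely generated if and only if $\Pi\otimes_{\KK G}M\to M^I$ is onto for all $I$. For $n\geq1$, it is of type $\FP_n$ if and only if, for all $I$, this map is bijective and $\tor_j^{\KK G}(\Pi,M)=0$ for $1\leq j<n$. By \eqref{eq:low} and \eqref{eq:high}, this is \ref{U1}.

Property \ref{U2} follows from Lemma~\ref{lem:noetherian} with $R=\KK B$ and $F=\KK G$. For \ref{U3}, take $B=\langle g\rangle$. The middle map in \eqref{eq:low} is then bijective, so the kernel and cokernel of $g-1$ vanish.
\end{proof}

\section{Bounding the homology}\label{sec:upper}

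Property~\ref{U2} removes one dimension for each irreducible factor of a spherical subgroup.

\begin{lem}\label{lem:spherical}
Let $\sigma\in\cF$, and let $U$ be a $\KK G_\sigma$-module with $H_j(Z_\sigma;U)=0$ for $j>0$. Then $H_j(G_\sigma;U)=0$ for $j>e(\sigma)$.
\end{lem}

\begin{proof}
By \eqref{eq:decone} and the Hochschild--Serre spectral sequence,
\begin{equation}\label{eq:hs}
H_j(P_\sigma;U)\cong H_j(\overline\cM_\sigma;H_0(Z_\sigma;U)),
\end{equation}
and this vanishes for $j>e(\sigma)$.

Let $N$ be the quotient of $\KK W_\sigma$ by the span of $\sum_{w\in W_\sigma}w$. It is free over $\KK$, so the sequence
\[
0\to U\to U\otimes_\KK\KK W_\sigma\to U\otimes_\KK N\to0
\]
is exact. By Shapiro's lemma, the $G_\sigma$-homology of the middle term is $H_*(P_\sigma;U)$. Therefore
\[
H_j(G_\sigma;U)\cong H_{j+1}(G_\sigma;U\otimes_\KK N)\qquad\text{for }j>e(\sigma).
\]
Since $Z_\sigma$ acts trivially on $N$, the module $U\otimes_\KK N$ again satisfies the hypothesis. We iterate until the degree exceeds $\dim X_\sigma$.
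\end{proof}

\begin{prop}\label{prop:upper}
For every $\KK G_\Gamma$-module $M$ and every set $I$, one has $H_j(G_\Gamma;U_I(M))=0$ for $j>\ell_\KK(\Gamma)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:filtration} to the subcomplexes $X_\sigma$. The poset $\cF_{>\sigma}$ is the barycentric subdivision of $\lk\sigma$. By \eqref{eq:ell} and the Universal Coefficient Theorem,
\begin{equation}\label{eq:links}
\tilde H_{i-1}(\lk\sigma;N)=0\quad\text{for every $\KK$-module $N$, if }i+e(\sigma)>\ell_\KK(\Gamma).
\end{equation}
By \ref{U2} and Lemma~\ref{lem:spherical}, $H_j(X_\sigma;U_I(M))=0$ for $j>e(\sigma)$. Hence no $E_\sigma$ has homology above degree $\ell_\KK(\Gamma)$.
\end{proof}

\section{Characters with prescribed resonance}\label{sec:lower}

Write $\ell=\ell_\KK(\Gamma)$. Throughout this section, fix $\sigma\in\cF$ and $h\geq0$ such that
\[
\tilde H^{h-1}(\lk\sigma;\KK)\neq0,\qquad h+e(\sigma)=\ell.
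\]
Let $\sigma_1,\dots,\sigma_c$ be the irreducible components of $\sigma$, where $c=0$ if $\sigma=\emptyset$. We construct a module whose defect detects the link of $\sigma$.

\subsection{The weight function}

The group $W_\Gamma$ is finitely generated and linear, hence residually finite. Choose an epimorphism $\rho:W_\Gamma\to Q$ onto a finite group that is injective on $W_\tau$ for every $\tau\in\cF$. Let $G$ be the kernel of $G_\Gamma\to Q$.

The sets $R_i:=\rho(T_{\sigma_i})$ are pairwise disjoint, and elements of different $R_i$ commute. Choose $r_i\in R_i$. Define $\omega:Q\to\bz$ by assigning pairwise distinct powers of $2$ to the elements of $Q\setminus\{r_1,\dots,r_c\}$, and by setting
\[
\omega(r_i):=-\sum_{r\in R_i\setminus\{r_i\}}\omega(r).
\]
For $S\subset Q$, uniqueness of binary expansions gives
\begin{equation}\label{eq:binary}
\sum_{s\in S}\omega(s)=0\iff S\text{ is a union of some of the sets }R_i.
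\end{equation}

Let $Q$ act by conjugation on the basis of the abelian group $\bz[Q]$. Following Tits~\cite{Ti}, define
\[
\Theta:G_\Gamma\longrightarrow\bz[Q]\rtimes Q,\qquad v\longmapsto([\rho(v)],\rho(v)).
\]
This is a homomorphism, because both sides of the relation of an edge $\{v,w\}$ have first coordinate $\sum_{r\in T_{\{v,w\}}}[\rho(r)]$. It maps $G$ into $\bz[Q]$. Composing with the linear extension of $\omega$, we obtain a character $\chi:G\to\bz$. If $g\in G_\Gamma$ has image $q\in Q$, then
\begin{equation}\label{eq:meridian}
\chi(gv^2g^{-1})=2\,\omega(q\rho(v)q^{-1}).
\end{equation}

Let $M:=\KK[t^{\pm1}]$, where $g\in G$ acts as $t^{\chi(g)}$. Let $U=U_I(M)$ be its defect module over $G$. By \ref{U3}, $g-1$ is bijective on $U$ whenever $\chi(g)\neq0$.

\subsection{Resonant pieces}

Let $Y\to X$ be the finite cover with fundamental group $G$. The components $Y_p$ of the preimages of the $X_\tau$ are indexed by the pairs $p=(\tau,q\rho(W_\tau))$, with $\tau\in\cF$ and $q\in Q$. Ordered by inclusion, they form a poset $\cP$ to which Lemma~\ref{lem:filtration} applies, and $\cP_{>p}\cong\cF_{>\tau}$.

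Since $\rho$ is injective on $W_\tau$, we have $Y_p\simeq\cM_\tau$. By \eqref{eq:meridian}, the value of $\chi$ on the meridian of $r\in T_\tau$ in this piece is $2\,\omega(q\rho(r)q^{-1})$. We call $p$ \emph{resonant} if $\chi$ vanishes on the subgroup $Z_\tau\subset\pi_1(Y_p)$. For instance, $p_0:=(\sigma,\rho(W_\sigma))$ is resonant.

\begin{lem}\label{lem:resonant}
Let $p=(\tau,q\rho(W_\tau))$ be resonant. For each irreducible component $\tau'$ of $\tau$, the set $q\rho(T_{\tau'})q^{-1}$ is one of the $R_i$, and different components give different $R_i$. In particular,
\[
c(\tau)\leq c(\sigma)\qquad\text{and}\qquad|T_\tau|\leq|T_\sigma|.
\]
\end{lem}

\begin{proof}
The set $q\rho(T_{\tau'})q^{-1}$ has total weight zero. By \eqref{eq:binary} it is a non-empty union of sets $R_i$. Suppose that two or more occur. As $\rho$ is injective on $W_\tau$, the set $T_{\tau'}$ then splits into two non-empty subsets that commute with each other. Distinct commuting reflections have orthogonal roots, so this contradicts the irreducibility of $W_{\tau'}$. Finally, different components have disjoint images, again by injectivity.
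\end{proof}

\begin{lem}\label{lem:local}
Let $p=(\tau,q\rho(W_\tau))$. If $p$ is not resonant, then $H_*(Y_p;U)=0$. If $p$ is resonant, then $H_*(Y_p;U)$ is concentrated in degree $e(\tau)$, and it is non-zero when $I=\NN$.
\end{lem}

\begin{proof}
If $p$ is not resonant, $\pi_1(Y_p)$ has a central element $z$ with $\chi(z)\neq0$. Then $z-1$ acts on $H_*(Y_p;U)$ both bijectively and as zero.

Assume that $p$ is resonant. In each factor of $W_\tau$, exactly one reflection $r$ satisfies $q\rho(r)q^{-1}\in\{r_1,\dots,r_c\}$, by Lemma~\ref{lem:resonant}. Use the roots of these reflections to form the decomposition \eqref{eq:decone}. Then $\chi$ is positive on every meridian of $\overline\cM_\tau$. Since $Z_\tau$ is central, $g-1$ is still bijective on $H_0(Z_\tau;U)$ when $g\in\overline P_\tau$ and $\chi(g)\neq0$. By \ref{U2}, \eqref{eq:hs} and Lemma~\ref{lem:arrangement}, the homology of $Y_p$ is concentrated in degree $e(\tau)$. There it equals $H_0(Z_\tau;U)^\beta$ for some $\beta>0$.

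It remains to show that $H_0(Z_\tau;U)\neq0$ for $I=\NN$. The group $Z_\tau$ acts trivially on $M$, so the target of the middle map in \eqref{eq:low} is $(\KK[G/Z_\tau]\otimes_\KK M)^\NN$. A sequence in the image involves only finitely many powers of $t$. Hence $(1\otimes t^i)_{i\in\NN}$ is not in the image.
\end{proof}

\begin{prop}\label{prop:lower}
With the above notation:
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\KK$ is a field, or if $\cF$ is Cohen--Macaulay over $\KK$, then $H_\ell(G;U_\NN(M))\neq0$.
\item If $\cF$ is Cohen--Macaulay over $\KK$, then $H_j(G;U_I(M))=0$ for all $j<\ell$ and all $I$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $p>p_0$, its simplex has more reflections than $\sigma$. By Lemma~\ref{lem:resonant} it is not resonant, so $E_p$ is acyclic. Therefore
\[
H_\ell(E(\cP_{\geq p_0}))\cong H_\ell(E_{p_0})\cong\tilde H_{h-1}\big(\lk\sigma;H_{e(\sigma)}(Y_{p_0};U)\big).
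\]
Under either hypothesis, $\tilde H_*(\lk\sigma;\KK)$ is free over $\KK$ and non-zero in degree $h-1$. So the displayed group is non-zero, by Lemma~\ref{lem:local}. By the same lemma and \eqref{eq:links}, no $E_p$ has homology in degree $\ell+1$, and hence neither does $E(\cP)/E(\cP_{\geq p_0})$. Thus the displayed group injects into $H_\ell(E(\cP))=H_\ell(G;U)$.

(2) Let $d=\dim\cF+1$. Then $h=d-|\sigma|$, so $\ell=d-c(\sigma)$. The complex $E_p$ is acyclic unless $p=(\tau,q\rho(W_\tau))$ is resonant. In that case its homology is concentrated in degree
\[
(d-|\tau|)+e(\tau)=d-c(\tau)\geq d-c(\sigma)=\ell,
\]
by Lemma~\ref{lem:resonant}.
\end{proof}

\section{Main result}\label{sec:main}

The following statement contains the Higher Coherence Theorem.

\begin{thm}\label{thm:main}
Let $G_\Gamma$ satisfy the $K(\pi,1)$ conjecture, and let $\ell=\ell_\KK(\Gamma)$.
\begin{enumerate}[label=\rm(\arabic*)]
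\item Every $\KK G_\Gamma$-module of type $\FP_\ell$ is of type $\FP_\infty$, and $G_\Gamma$ is $(\ell,\infty)$-coherent over $\KK$. Moreover, $G_\Gamma$ is $(n,\infty)$-coherent for $n\geq\max\{2,\ell_\bz(\Gamma)\}$.
\item If $\ell\geq1$, then $(\KK G_\Gamma)^I$ has flat dimension at most $\ell-1$ for every $I$. Equality holds if $\KK$ is a field and $I=\NN$.
\item If $\ell\geq1$ and $\cF$ is Cohen--Macaulay over $\KK$, then some finite index subgroup of $G_\Gamma$ has a non-zero character to $\bz$ whose kernel is of type $\FP_{\ell-1}(\KK)$ but not of type $\FP_\ell(\KK)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $M$ be of type $\FP_\ell$. The groups $H_j(G_\Gamma;U_I(M))$ vanish for $j\leq\ell$ by \ref{U1}, and for $j>\ell$ by Proposition~\ref{prop:upper}. So $M$ is of type $\FP_\infty$, again by \ref{U1}.

Induction from a subgroup $H$ is exact, and it preserves and reflects finite generation. Hence $H$ is of type $\FP_n(\KK)$ if and only if the module $\KK[G_\Gamma/H]$ is of type $\FP_n$. This gives coherence over $\KK$. The last claim holds because a finitely presented group of type $\FP_\infty(\bz)$ is of type $\F_\infty$.

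(2) The upper bound follows from \eqref{eq:high} and Proposition~\ref{prop:upper}. For the equality we may assume that $\ell\geq2$. Take $G$ and $M$ from Section~\ref{sec:lower}. By Proposition~\ref{prop:lower} and \eqref{eq:high}, $\tor_{\ell-1}^{\KK G}((\KK G)^\NN,M)\neq0$. As a $\KK G$-module, $(\KK G_\Gamma)^\NN$ is a finite sum of copies of $(\KK G)^\NN$. Therefore
\[
\tor_{\ell-1}^{\KK G_\Gamma}\big((\KK G_\Gamma)^\NN,\ \KK G_\Gamma\otimes_{\KK G}M\big)\neq0.
\]

(3) By Proposition~\ref{prop:lower} and \ref{U1}, the $\KK G$-module $M=\KK[t^{\pm1}]$ is of type $\FP_{\ell-1}$ but not of type $\FP_\ell$. It is finitely generated, so $\chi\neq0$. Thus $M$ is a finite direct sum of copies of $\KK[G/\ker\chi]$, and $\ker\chi$ has the required properties.
\end{proof}

A ring is coherent exactly when its modules of type $\FP_1$ are of type $\FP_\infty$, and in that case products of flat modules are flat~\cite{Ch}. So degree one reads as follows.

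\begin{cor}
Let $\KK$ be a field and let $G_\Gamma$ satisfy the $K(\pi,1)$ conjecture. The ring $\KK G_\Gamma$ is coherent if and only if $\ell_\KK(\Gamma)\leq1$.
\end{cor}

\section{The right-angled case}\label{sec:raag}

In this section $G_\Gamma$ is right-angled. Thus $e(\sigma)=0$ for all $\sigma$, and $X$ is the toric complex of~\cite{PS,ACLM}.

\subsection{Cohen--Macaulay complexes}

Recall that $\cF$ is \emph{homotopy Cohen--Macaulay} if $\lk\sigma$ is $(\dim\cF-|\sigma|-1)$-connected for every $\sigma\in\cF$.

\begin{cor}\label{cor:cm}
If $\cF$ is Cohen--Macaulay over $\KK$, then $G_\Gamma$ has a subgroup of type $\FP_n(\KK)$ and not of type $\FP_{n+1}(\KK)$ if and only if $0\leq n<\ell_\KK(\Gamma)$. If $\cF$ is homotopy Cohen--Macaulay and $n\geq2$, then $G_\Gamma$ is $(n,\infty)$-coherent if and only if $n\geq\ell_\bz(\Gamma)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(1), we only need to produce subgroups for $n<\ell=\ell_\KK(\Gamma)$. Some link $\lk\sigma$ has dimension $\ell-1$ and carries a non-zero reduced cycle of that dimension. If $v$ is a vertex of this cycle, the terms containing $v$ give a non-zero top-dimensional cycle in $\lk(\sigma\cup\{v\})$. Repeating this, we find a link which is $(n-1)$-acyclic and has $\tilde H_n\neq0$. In the homotopical case it is $(n-1)$-connected. Links in a flag complex are full subcomplexes, so they define subgroups of $G_\Gamma$, and Theorem~\ref{thm:bb} applies.
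\end{proof}

\subsection{Manifolds}

Homology of $\cF$ in low degrees can improve the bound.

\begin{thm}\label{thm:manifold}
Let $\KK$ be a field, and let $\cF$ triangulate a closed connected $\KK$-orientable manifold of dimension $n\geq1$, so that $\ell_\KK(\Gamma)=n+1$. Then $G_\Gamma$ is $(n,\infty)$-coherent over $\KK$ if and only if $\cF$ does not have the $\KK$-homology of a sphere. In that case, every $\KK G_\Gamma$-module of type $\FP_n$ is of type $\FP_\infty$.
\end{thm}

\begin{proof}
For a homology sphere, apply Theorem~\ref{thm:bb}. Suppose then that $\tilde H_k(\cF;\KK)\neq0$ for some $k<n$. Let $M$ be of type $\FP_n$ and put $U=U_I(M)$. Since $\dim X=n+1$, by \ref{U1} it suffices to prove that $H_{n+1}(G_\Gamma;U)=0$.

Put $p_v:=v-1$ and $p_\sigma:=\prod_{v\in\sigma}p_v$. The complex $C_*(X;U)$ is $\bigoplus_\sigma U\cdot\sigma$, with differential
\[
u\cdot\sigma\longmapsto\sum_{v\in\sigma}\pm\,p_vu\cdot(\sigma\setminus\{v\}).
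\]
By \ref{U2}, each $p_v$ is injective on $U$. We rescale by $p_\sigma$, as is done in~\cite{ACLM} for Artin kernels. The map $u\cdot\sigma\mapsto p_\sigma u\cdot\sigma$ identifies $C_*(X;U)$ with the subcomplex
\[
C_*:=\bigoplus_{\sigma\in\cF}p_\sigma U\cdot\sigma\ \subset\ \tilde C_{*-1}(\cF;\KK)\otimes_\KK U.
\]
For an edge $\{v,w\}$, the vanishing of $H_1(\langle v,w\rangle;U)$ shows that $p_va\in p_wU$ implies $a\in p_wU$. Applying this to one factor at a time, we obtain by induction
\begin{equation}\label{eq:intersection}
p_\sigma U=\bigcap_{v\in\sigma}p_vU.
\end{equation}

A cycle in $C_{n+1}$ has the form $[\cF]\otimes u$, where $[\cF]$ is the fundamental cycle and $u\in p_\sigma U$ for every $n$-simplex $\sigma$. Thus $u\in p_vU$ for every vertex $v$. By \eqref{eq:intersection}, $C_*$ contains the whole complex $\tilde C_{*-1}(\cF;\KK)\otimes\KK u$. Hence the injection
\[
\tilde H_k(\cF;\KK)\otimes\KK u\longrightarrow\tilde H_k(\cF;\KK)\otimes U
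\]
factors through $H_{k+1}(C_*)=H_{k+1}(G_\Gamma;U)$. This group vanishes because $k+1\leq n$. Therefore $u=0$.
\end{proof}

\subsection{Spherical classes and undecidability}

For homotopical finiteness properties, only the spherical part of the top homology matters. Asphericity is used in a related way to restrict subgroups of systolic groups in~\cite{JS}.

\begin{thm}\label{thm:hurewicz}
Let $\dim\cF=n\geq2$, and assume that every map $\mathbb S^n\to\cF$ induces zero on $H_n(-;\bz)$. Then $G_\Gamma$ is $(n,\infty)$-coherent.
\end{thm}

\begin{proof}
Let $H\subset G_\Gamma$ be of type $\F_n$. Since $\ell_\bz(\Gamma)\leq n+1$, it suffices to show that $H$ is of type $\FP_{n+1}(\bz)$.

Let $D$ be the order complex of the cosets $gG_\sigma$, for $\sigma\in\cF$. It subdivides a CAT(0) cube complex of dimension $n+1$~\cite{CD}, and its simplex stabilizers are free abelian of finite rank. The minimal vertices of $D$ are the elements $g\in G_\Gamma$. Their closed stars cover $D$, and their links are barycentric subdivisions of $\cF$. Each $(n+1)$-simplex contains exactly one minimal vertex.

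For a finite union $\Omega$ of cosets $Hg$, let $D_\Omega$ be the union of the closed stars of the elements of $\Omega$. These $H$-cocompact subcomplexes exhaust $D$. Brown's criterion~\cite[Theorem~2.2]{Br} says that $H$ is of type $\FP_m(\bz)$ if and only if, for each $j<m$ and each $\Omega$, the map $\tilde H_j(D_\Omega)\to\tilde H_j(D_{\Omega'})$ is zero for some $\Omega'\supset\Omega$. This condition holds for $j<n$ by hypothesis. We check it for $j=n$ in two steps.

\emph{Step 1. Spherical classes in $H_n(D_\Omega)$ vanish, for every $\Omega$.}
Let $z$ be a simplicial cycle representing such a class. Since $D$ is contractible, $z=\partial b$ for some $(n+1)$-chain $b$ in $D$. Write $b=\sum_g g*y_g$, where $y_g$ is an $n$-chain in the link of $g$.

Let $g\notin\Omega$. Then $g\notin D_\Omega$, so $y_g$ is a cycle, and $z-y_g=\partial(b-g*y_g)$ bounds in $D\setminus\{g\}$. Projection along the geodesics through $g$ retracts $D\setminus\{g\}$ onto the link of $g$. This retraction sends $[z]$ to $[y_g]$, so $[y_g]$ is spherical and hence zero. As the link has dimension $n$, we get $y_g=0$. Thus $b$ lies in $D_\Omega$.

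\emph{Step 2. For each $\Omega$ there is an $\Omega'\supset\Omega$ such that the image of $H_n(D_\Omega)$ in $H_n(D_{\Omega'})$ consists of spherical classes.}
Let $Y$ be an $(n-1)$-connected free cocompact $H$-complex of dimension $n$. Choose an equivariant cellular map $f:Y\to D$. The $\bz H$-modules $C_j(D_\Omega)$ are of type $\FP_\infty$. Hence there is a quasi-isomorphism $\varphi:F_*\to C_*(D_\Omega)$, where $F_*$ is a non-negative complex of finitely generated free $\bz H$-modules.

Since $Y$ is $(n-1)$-acyclic, there is an equivariant chain map $\psi:F_{\leq n}\to C_*(Y)$ that preserves augmentations. Since $D$ is acyclic, $\varphi$ and $f_*\psi$ are equivariantly chain homotopic as maps $F_{\leq n}\to C_*(D)$. By finite generation, some $D_{\Omega'}\supset D_\Omega$ contains $f(Y)$ and the image of this homotopy. So the image of $H_n(D_\Omega)$ in $H_n(D_{\Omega'})$ is contained in $f_*H_n(Y)$. By the Hurewicz theorem, every class in $H_n(Y)$ is spherical.

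Applying Step 1 to $\Omega'$ shows that $H_n(D_\Omega)\to H_n(D_{\Omega'})$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Collins and Miller~\cite{CM} construct a recursive sequence of finite presentations with the following properties; see~\cite[\S3.1]{Bd} for this formulation. Each presentation has more relators than generators. It is aspherical whenever the group it defines is non-trivial. No algorithm decides which of these groups are trivial.

From each presentation one can compute a flag triangulation $\cF$ of its $2$-complex. Let $\Gamma$ be the $1$-skeleton. If the presented group is non-trivial, then $\pi_2(\cF)=0$, and $G_\Gamma$ is $(2,\infty)$-coherent by Theorem~\ref{thm:hurewicz}. If it is trivial, then $\cF$ is simply connected and has Euler characteristic greater than $1$, so $H_2(\cF;\bz)\neq0$. By Theorem~\ref{thm:bb}, $B_\Gamma$ is then finitely presented and not of type $\F_3$. An algorithm for $(2,\infty)$-coherence would therefore decide which of the groups are trivial.
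\end{proof}

\section{Examples}\label{sec:examples}

We use below that the flag complex of a chordal graph has contractible components.

\begin{example}
Fix $k\geq1$ and $m>3k$. Let $\Gamma$ have vertex set $\bz/m$, with an edge labeled $2$ between vertices at cyclic distance at most $k$. The cohomological dimension of $G_\Gamma$ is $k+1$.

The link of a non-empty simplex is the flag complex of an interval graph, which is chordal. Deleting $k$ consecutive vertices from $\Gamma$ also leaves an interval graph. Adding them back one at a time shows that $\cF$ has the homotopy type of a graph. Hence $\ell_\bz(\Gamma)\leq2$. However large $k$ is, every finitely presented subgroup of $G_\Gamma$ is of type $\F_\infty$.
\end{example}

\begin{example}
By~\cite{Go,Wi}, $G_\Gamma$ is coherent exactly when three conditions hold: $\Gamma$ is chordal; no clique has two edges with label greater than $2$; and no full subgraph consists of two triangles glued along such an edge. Then $\cF$ is the flag complex of $\Gamma$, so the group is of FC type, and $e(\sigma)\leq1$ for all $\sigma$. If $e(\sigma)=1$, the link of $\sigma$ is a simplex or is empty. Hence $\ell_\bz(\Gamma)\leq1$.

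The nerve of a direct product is the join of the nerves, so $\ell_\KK$ is subadditive under direct products. Therefore, in a product of $n$ coherent Artin groups of any dimensions, every subgroup of type $\FP_n(\KK)$ is of type $\FP_\infty(\KK)$. This extends the finiteness consequences of~\cite{BHMS} for free groups and of~\cite{CL}, though not their structure theorems.
\end{example}

\begin{example}
If $G_\Gamma$ has spherical type, then $\cF$ is a simplex. It is Cohen--Macaulay, and $\ell_\KK(\Gamma)=e(V)$. So $G_\Gamma$ is $(n,\infty)$-coherent over $\KK$ if and only if $n$ is at least the number of edges of its Coxeter diagram. The threshold is $7$ for type $E_8$ and $m-2$ for the braid group on $m$ strands. For braid groups, kernels attaining the bound were found by Zaremsky~\cite{Za}. For type $H_3$ the threshold is $2$, which recovers the incoherence proved in~\cite{Wi}.
\end{example}

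\begin{example}
Let $G_\Gamma$ be right-angled, with $\cF$ a closed connected orientable surface. Then $\ell_\KK(\Gamma)=3$ in every genus. In genus zero, $B_\Gamma$ is finitely presented and not of type $\F_3$. In positive genus, every finitely presented subgroup of $G_\Gamma$ is of type $\F_\infty$, by Theorem~\ref{thm:hurewicz}. In both cases $B_\Gamma$ has infinite dimensional rational homology in degree three~\cite{PS}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ab} H.~\AA berg, \emph{Coherence of amalgamations}, J. Algebra \textbf{78} (1982), 372--385.

\bibitem{ACLM} E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in, S.~L\'opez de Medrano, and D.~Matei, \emph{Module structure of the homology of right-angled Artin kernels}, arXiv preprint, February 2020.

\bibitem{Be} M.~Bestvina, \emph{The virtual cohomological dimension of Coxeter groups}, Geometric group theory, Vol.~1, London Math. Soc. Lecture Note Ser., vol.~181, 1993, pp.~19--23.

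\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bi} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematical Notes, 1981.

\bibitem{Bd} M.R.~Bridson, \emph{Decision problems and profinite completions of groups}, J. Algebra \textbf{326} (2011), 59--73; arXiv:0810.0390.

\bibitem{BHMS} M.R.~Bridson, J.~Howie, C.F.~Miller III, and H.~Short, \emph{The subgroups of direct products of surface groups}, Geom. Dedicata \textbf{92} (2002), 95--103.

\bibitem{Br} K.S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{CL} M.~Casals-Ruiz and J.~Lopez de Gamiz Zearra, \emph{Finitely presented subgroups of direct products of graphs of groups with free abelian vertex groups}, arXiv:2310.05795.

\bibitem{CD} R.~Charney and M.W.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

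\bibitem{Ch} S.U.~Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem{CM} D.J.~Collins and C.F.~Miller III, \emph{The word problem in groups of cohomological dimension 2}, Groups St. Andrews 1997 in Bath, I, London Math. Soc. Lecture Note Ser., vol.~260, 1999, pp.~211--218.

\bibitem{DL} M.W.~Davis and I.J.~Leary, \emph{The $\ell^2$-cohomology of Artin groups}, J. London Math. Soc. (2) \textbf{68} (2003), 493--510.

\bibitem{De} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem{Dr} C.~Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra \textbf{106} (1987), 484--489.

\bibitem{FLS} S.P.~Fisher, M.~Linton, and P.~S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.

\bibitem{Gd} K.R.~Goodearl, \emph{Distributing tensor product over direct product}, Pacific J. Math. \textbf{43} (1972), 107--110.

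\bibitem{Go} C.McA.~Gordon, \emph{Artin groups, 3-manifolds and coherence}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 193--198.

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, arXiv:2303.05976.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Filling invariants of systolic complexes and groups}, Geom. Topol. \textbf{11} (2007), 727--758.

\bibitem{KV} D.H.~Kochloukova and S.~Vidussi, \emph{Higher dimensional algebraic fiberings of group extensions}, arXiv:2205.05246.

\bibitem{KP} T.~Kohno and A.~Pajitnov, \emph{Circle-valued Morse theory for complex hyperplane arrangements}, Forum Math. \textbf{27} (2015), 2113--2128.

\bibitem{LS} K.~Li and L.J.~S\'anchez Salda\~na, \emph{A note on higher coherence of graphs of groups}, arXiv:2511.16409.

\bibitem{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

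\bibitem{PaS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem{PS} S.~Papadima and A.I.~Suciu, \emph{Toric complexes and Artin kernels}, Adv. Math. \textbf{220} (2009), 441--477.

\bibitem{Pa} L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 361--415.

\bibitem{Sa} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\CC^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem{Ti} J.~Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra \textbf{4} (1966), 96--116.

\bibitem{Wi} D.T.~Wise, \emph{The last incoherent Artin group}, Proc. Amer. Math. Soc. \textbf{141} (2013), 139--149.

\bibitem{Za} M.C.B.~Zaremsky, \emph{Separation in the BNSR-invariants of the pure braid groups}, Publ. Mat. \textbf{61} (2017), 337--362.

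\end{thebibliography}

\end{document}
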